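\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\title{Peak polynomials from one alternating sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of permutations in $\fS_n$ with peak set $S$ is
$p_S(n)2^{n-|S|-1}$ for large $n$, where $p_S(x)$ is the peak polynomial of
$S$. Billey, Fahrbach, and Talmage found the expansion of $p_S(x)$ in the
binomial basis centered at $0$ by solving a three-term recurrence one gap of
$S$ at a time. We show that their formula is a single telescoping sum. The
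proof uses no earlier result on peaks, and the same sum shows that $p_S(x)$
exists and that it vanishes on $S$. We also give a short proof of their
theorem that a bound on the roots of $p_S(x)$ implies positivity in the
binomial basis centered at $\max(S)$.
\end{abstract}

\section{Introduction}

Write $\fS_n$ for the set of permutations $\pi=\pi_1\pi_2\cdots\pi_n$ of
$[n]:=\{1,2,\dots,n\}$. The \textit{peak set} $P(\pi)$ consists of the indices
$1<i<n$ with $\pi_{i-1}<\pi_i>\pi_{i+1}$, and we put
$\cP_S(n):=\{\pi\in\fS_n:P(\pi)=S\}$. Two peaks are never adjacent. A set
$S=\{i_1<i_2<\dots<i_s\}$ is \textit{admissible} if it is the peak set of some
permutation, and the differences $i_{r+1}-i_r$ are its \textit{gaps}.
Truncating a permutation shows that $S\cap[j]$ is admissible whenever $S$ is.
The \textit{peak polynomial} $p_S(x)$ is defined by the following theorem of
Billey, Burdzy, and Sagan.

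\begin{theorem}[{\cite[Theorem 3]{BBS}}]\label{Existence}
Let $S$ be a nonempty admissible set with largest element $m$. There is a
polynomial $p_S(x)$ of degree $m-1$, integral at the integers, such that
\[
  |\cP_S(n)|=p_S(n)2^{n-|S|-1}
\]
for $n\ge m$. For $S=\emptyset$ and $n\ge1$, the same equation holds with
$p_\emptyset(x)=1$.
\end{theorem}

Our purpose is to give a simpler proof of the main theorem of Billey,
Fahrbach, and Talmage \cite{BFT}, which determines the coefficients of
$p_S(x)$ in the basis $\binom x0,\binom x1,\binom x2,\dots$.

\begin{theorem}[{\cite[Theorem 1.2]{BFT}}]\label{Main}
Let $S=\{i_1<i_2<\dots<i_s=m\}$ be a nonempty admissible set, and put
\[
  d_j^S=(-1)^{m-j-1}(-2)^{|S\cap(j,\infty)|-1}\,p_{S\cap[j]}(j)
  \qquad(0\le j\le m-1).
\]
If $S$ has an odd gap, let $i_{r+1}-i_r$ be the last one and set $b=i_r$. Then
\[
  p_S(x)=\sum_{j=b}^{m-1}d_j^S\binom xj.
\]
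If $S$ has no odd gap, then
\[
  p_S(x)=\left(d_0^S-(-2)^{|S|-1}\right)+\sum_{j=1}^{m-1}d_j^S\binom xj.
\]
\end{theorem}

We do not assume Theorem~\ref{Existence}. It comes out of the same argument,
as do both of the families of integer roots found in \cite{BFT}.

\begin{theorem}[{\cite[Corollary 1.3 and Theorem 1.4]{BFT}}]\label{Roots}
Every element of an admissible set $S$ is a root of $p_S(x)$. If the gap
$i_{r+1}-i_r$ is odd, then so is every integer from $0$ to $i_r$.
\end{theorem}

The idea of the proof is visible in Table~\ref{Coefficients}, whose entries
are taken from \cite[Table 1]{BFT}. Once the indices in $S$ are skipped, the
signs alternate from one end of the table to the other. We explain this with
a sequence of sets of permutations that starts at $\emptyset$ and ends at
$\cP_S(n)$. At an index in $S$ the set does not change. At any other index it
is replaced by its complement in a set that is easy to count.

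\begin{table}[H]
\centering
\begin{tabular}{|c|cccccccccc|}
\hline
$j$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
\hline
coefficient of $\binom xj$ & $-8$ & $4$ & $0$ & $-2$ & $4$ & $-6$ & $0$ & $18$
& $-72$ & $196$\\
\hline
\end{tabular}
\caption{Coefficients of $p_{\{2,6,10\}}(x)$.}\label{Coefficients}
\end{table}

Section~\ref{MainSection} constructs these sets and proves
Theorems~\ref{Existence}, \ref{Main}, and~\ref{Roots}.
Section~\ref{PositivitySection}, which is not needed for those proofs,
shortens the argument in \cite{BFT} that connects roots to positivity.
Section~\ref{RelatedSection} compares our proof with earlier ones and says
which ideas are borrowed.

\section{Coefficients and integer roots}\label{MainSection}

Throughout this section, $S$ is a nonempty admissible set, $m=\max(S)$, and
$n\ge1$. Let $b$ be the largest element of $S\cup\{-1,0\}$ for which $m-b$ is
odd. If $S$ has an odd gap, this is the number $b$ in Theorem~\ref{Main}.
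Otherwise, $b=0$ when $m$ is odd and $b=-1$ when $m$ is even.

\subsection{A two-term recurrence}

Say that $\pi$ \textit{agrees with $S$ before $j$} if $P(\pi)$ and $S$ have
the same elements less than $j$. For $0\le j\le m$, we define two subsets of
$\fS_n$.
\begin{itemize}
\item $\cC_j$ consists of the permutations that agree with $S$ before $j$ and
have no peak after $j+1$.
\item $\cW_j$ consists of the permutations that agree with $S$ before $j$ and
have no peak after $j$. When $m-j$ is even, we also require a peak at $j$.
\end{itemize}

\begin{lemma}\label{Chain}
We have $\cW_{b+1}=\emptyset$ and $\cW_m=\cP_S(n)$. For $b<j<m$,
\[
  |\cW_{j+1}|=
  \begin{cases}
    |\cC_j|-|\cW_j| & \text{if } j\notin S,\\
    |\cW_j| & \text{if } j\in S.
  \end{cases}
\]
\end{lemma}

\begin{proof}
A permutation in $\cW_{b+1}$ would have a peak at $b+1$, but this index is
$0$, $1$, or adjacent to a peak at $b$. The equality $\cW_m=\cP_S(n)$ holds by
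definition.

Let $b<j<m$. Both $\cW_j$ and $\cW_{j+1}$ are contained in $\cC_j$. Since $j$
and $j+1$ cannot both be peaks, the definitions read as follows for
$\pi\in\cC_j$.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $\pi\in\cW_j$ means & $\pi\in\cW_{j+1}$ means\\
\hline
$j\notin S$, $m-j$ even & peak at $j$ & no peak at $j$\\
$j\notin S$, $m-j$ odd & no peak at $j+1$ & peak at $j+1$\\
$j\in S$, $m-j$ even & peak at $j$ & peak at $j$\\
\hline
\end{tabular}
\end{center}
There is no fourth case, by the choice of $b$. The two sets are complementary
in $\cC_j$ in the first two rows, and they are equal in the third.
\end{proof}

Let $J=\{j: b<j<m,\ j\notin S\}$ and $a_j=|S\cap(j,\infty)|$. For $j\in J$,
exactly $m-j-a_j$ elements of $J$ are greater than $j$, so Lemma~\ref{Chain}
gives
\begin{equation}\label{Alternating}
  |\cP_S(n)|=\sum_{j\in J}(-1)^{m-j-a_j}\,|\cC_j|.
\end{equation}

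To count $\cC_j$, note that $k\ge1$ distinct numbers have $2^{k-1}$
arrangements without a peak. Indeed, such an arrangement decreases to its
minimum and then increases, so it is determined by the set of entries to the
left of the minimum. This is also the case $S=\emptyset$ of
Theorem~\ref{Existence}. Below we count the empty permutation, so that
$|\cP_\emptyset(0)|=1$.

\begin{lemma}\label{Count}
Let $j\in J$. If $n>m$ or $n\in S$, then
\[
  |\cC_j|=\binom nj\,|\cP_{S\cap[j]}(j)|\,2^{n-j-1}.
\]
\end{lemma}

\begin{proof}
The hypotheses give $j\ne n$. If $j<n$, then $\pi\in\cC_j$ exactly when
$\pi_1\cdots\pi_j$ has peak set $S\cap[j]$ and $\pi_{j+1}\cdots\pi_n$ has no
peak. Choose the set of the first $j$ entries, and then arrange the two parts.
If $j>n$, then $n\in S$, so a permutation in $\cC_j$ would have a peak at its
last position. In this case both sides are $0$.
\end{proof}

\subsection{Main results}

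Substitute Lemma~\ref{Count} into \eqref{Alternating}. The result is
\begin{equation}\label{Values}
  |\cP_S(n)|=p_S(n)2^{n-|S|-1}\qquad\text{whenever $n>m$ or $n\in S$,}
\end{equation}
where
\begin{equation}\label{Expansion}
  p_S(x)=\sum_{j\in J}(-1)^{m-j-a_j}\,2^{|S|-j}\,|\cP_{S\cap[j]}(j)|\binom xj.
\end{equation}
Thus the peak polynomial exists for every nonempty admissible set, and
\eqref{Expansion} is its expansion. What remains is to read off the three
theorems.

\begin{proof}[Proof of Theorem~\ref{Roots}]
The left side of \eqref{Values} is $0$ when $n\in S$. If $i_{r+1}-i_r$ is odd,
then $j>b\ge i_r$ for all $j\in J$, so each term of \eqref{Expansion} vanishes
at $0,1,\dots,i_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $j\in J$ be positive. The set $S\cap[j]$ has $|S|-a_j$ elements, all less
than $j$, so \eqref{Values} for this set (or the count of peakless
permutations, if it is empty) gives
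$|\cP_{S\cap[j]}(j)|=p_{S\cap[j]}(j)2^{j-|S|+a_j-1}$. The coefficient of
$\binom xj$ in \eqref{Expansion} is therefore
\[
  (-1)^{m-j-a_j}\,2^{a_j-1}\,p_{S\cap[j]}(j)=d_j^S.
\]
For $j\in S$ with $j<m$, we have $d_j^S=0$ by Theorem~\ref{Roots}, so these
indices may be added to the sum. This proves the first formula, and the second
apart from its constant term.

If there is no odd gap, then $0\in J$ exactly when $m$ is even. The constant
term of \eqref{Expansion} is then $(-2)^{|S|}$ for even $m$ and $0$ for odd
$m$. In both cases it equals
\[
  \left((-1)^{m-1}-1\right)(-2)^{|S|-1}=d_0^S-(-2)^{|S|-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Existence}]
Only the degree and the integrality are left. The largest element of $J$ is
$m-1$. Its coefficient in \eqref{Expansion} is positive, because the first
$m-1$ entries of a permutation with peak set $S$ have peak set $S\cap[m-1]$.
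The coefficients in Theorem~\ref{Main} are integers by induction on $|S|$.
\end{proof}

For example, let $S=\{2,5,7\}$ and $n\ge8$, so that $b=2$ and $J=\{3,4,6\}$.
The set $\cW_3$ is empty, and $\cW_4$ consists of the permutations with peak
set $\{2\}$ or $\{2,4\}$. Next, $\cW_5=\cW_6=\cP_{\{2,5\}}(n)$ and
$\cW_7=\cP_S(n)$. Hence $|\cP_S(n)|=|\cC_6|-|\cC_4|+|\cC_3|$, and
\[
  p_{\{2,5,7\}}(x)=10\binom x6-4\binom x4+2\binom x3.
\]

\section{From roots to positivity}\label{PositivitySection}

Let $(\Delta f)(x)=f(x+1)-f(x)$, so that $(\Delta^jp_S)(m)$ is the coefficient
of $\binom{x-m}{j}$ in $p_S(x)$. The next theorem is proved in \cite{BFT}
using the Gauss--Lucas theorem and a mean value theorem for higher
differences. It also follows from the classical observation, usually credited
to Stodola, that the coefficients of a real polynomial with its roots in the
left half-plane do not change sign.

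\begin{theorem}[{\cite[Theorem 2.5]{BFT}}]\label{Positivity}
Let $S$ be a nonempty admissible set with largest element $m$. If every
complex root of $p_S(x)$ has real part at most $m$, then $(\Delta^jp_S)(m)>0$
for $1\le j\le m-1$.
\end{theorem}

\begin{proof}
We saw above that $q(x)=p_S(x+m)$ has degree $m-1$ and a positive leading
coefficient. Its monic irreducible real factors have the form $x-z$ or
$x^2-2\operatorname{Re}(z)x+|z|^2$ with $\operatorname{Re}(z)\le0$, so $q(x)$
has nonnegative coefficients. By the binomial theorem, $\Delta$ sends a
polynomial of degree $k\ge1$ with nonnegative coefficients to a polynomial of
degree $k-1$ whose $k$ coefficients are all positive. Hence
$(\Delta^jp_S)(m)=(\Delta^jq)(0)>0$ for $1\le j\le m-1$.
\end{proof}

\section{Related work}\label{RelatedSection}

The idea of cutting a permutation into a prefix with given peaks and a suffix
without peaks is due to Billey, Burdzy, and Sagan \cite{BBS}. Our count of
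peakless permutations and the case $j<n$ of Lemma~\ref{Count} follow their
paper. They split $\cC_{m-1}$ into three classes according to the peak set and
obtain
\begin{equation}\label{ThreeTerm}
  p_S(x)=p_{S_1}(m-1)\binom{x}{m-1}-2p_{S_1}(x)-p_{S_2}(x),
\end{equation}
where $S_1=S\setminus\{m\}$ and $S_2=S_1\cup\{m-1\}$. This recurrence
branches, since two unknown polynomials appear on the right.

The proof of Theorem~\ref{Main} in \cite{BFT} starts from
Theorem~\ref{Existence} and \eqref{ThreeTerm}. An induction on the length of
the last gap eliminates $p_{S_2}(x)$ \cite[Lemma 3.2]{BFT}, and the result is
iterated over the gaps. The iteration ends with the formula for a single peak
\cite[Theorem 6]{BBS}, which a Vandermonde identity \cite[Lemma 3.5]{BFT}
converts to the required basis. A further induction shows that the elements of
$S$ are roots. The closest precursor of our argument is the discussion after
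\cite[Corollary 3.3]{BFT}, which explains the cancellation within the last gap
combinatorially and leaves the term $|\cP_{S_1}(n)|$ behind when that gap is
even. Gaetz and Gao \cite[Section 3]{GG} later gave a fully expanded formula
that also records inversions. They too work from the three-term recurrence, by
grouping its branches and summing their signs.

The new ingredient here is the sequence $\cW_j$. Exactly one of $j$ and $j+1$
has the parity of $m$, and we split $\cC_j$ into two classes by asking only
whether that index is a peak. The resulting recurrence does not branch, and it
passes through the elements of $S$ with no term left over. This is why we need
no formula for the last gap, no iteration over gaps, no formula for a single
peak, and no change of basis. Lemma~\ref{Chain} plays the same role for peaks
as the two-term recurrence in \cite[Proposition 2.1]{DHIOS} plays for descents.

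Finally, the conclusion of Theorem~\ref{Positivity} is now known without any
hypothesis on the roots. This was proved by Diaz-Lopez, Harris, Insko, and
Omar \cite{DHIO}, and Kantarc{\i} O\u{g}uz \cite{Oguz} gave a combinatorial
interpretation of the coefficients. Those papers concern the basis centered at
$m$, and we do not use them.

\end{document}
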